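\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tw}{\tau_{\omega}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\id}{\mathrm{id}}

\title{Trace scaling automorphisms of stable AF~algebras: an elementary proof of outer conjugacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Evans--Kishimoto theorem that
a scaling factor different from one determines an automorphism of a simple
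stable AF algebra with totally ordered dimension group up to outer
conjugacy. The Rohlin towers come from a count of ranks in matrix algebras,
without weak closures or Connes' Rohlin theorem.
\end{abstract}

\section{Introduction}
Evans and Kishimoto \cite{EK}, extending their work with Elliott on stable
UHF algebras \cite{EEK}, proved the following AF analogue of a theorem of
Connes \cite{C}. If two automorphisms $\al$ and $\beta$ of a simple stable
AF algebra $A$ with totally ordered dimension group scale the trace by the
same factor $\lambda\neq1$, then
$\al=\Ad U\circ\sigma\circ\beta\circ\sigma^{-1}$, where $\sigma_*=\id$ and
the unitary $U\in A+1$ is as close to $1$ as we please. In this paper we
prove this theorem (Corollary \ref{main}) from textbook facts on AF
algebras.

The hard part is the Rohlin property. In \cite{EK} one passes to the weak
closure of a corner of $A$ and shows that the automorphism induced on its
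central sequence algebra is aperiodic. One then applies Connes'
non-commutative Rohlin theorem \cite[1.2.5]{C}, lifts the towers back to
$A$, and corrects them by the arguments of \cite{K1,K2}. The later proofs
known to us also go through von Neumann algebras; see \cite{BK} for AF
algebras with several traces and \cite{N} for the Razak--Jacelon algebra.
So does the recent general classification of strongly outer actions
\cite{G}, which concerns unital algebras.

In Section 2 we replace the whole passage through von Neumann algebras by
two short lemmas, which are our contribution. Suppose that $\lambda<1$.
For a projection $x$, the range of $xy\al(x)$ takes up at most the fraction
$\lambda$ of $x$. Discarding such ranges gives many small projections which
commute with a given finite-dimensional subalgebra and are \emph{exactly}
orthogonal to their first translates. A random sum of them, slightly cut
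down, is almost orthogonal to these translates and has a trace bounded below
independently of the subalgebra (Lemma \ref{small}). Commuting copies of
such a projection can then be stacked so that the traces add up while the
errors, measured in norm, do not (Lemma \ref{stack}). These lemmas have
relatives: the characterizations of outerness in \cite{C,K0} and Popa's
patching of small pieces \cite{P} for the first, and Krieger's marker lemma
\cite{Kr} and the exhaustion argument in Ocneanu's Rohlin theorem \cite{O}
for the second.

The remaining ideas are known, and we give complete proofs in a short form.
As in \cite{N} we work in Kirchberg's central sequence algebra \cite{Kir},
which makes the partial endomorphisms of \cite{EK} unnecessary.
Lemma \ref{seq} is the usual selection of indices (cf.\ \cite{O,Kir}), and
the use of $\Z[\lambda,\lambda^{-1}]$ in Lemma \ref{comp} comes from
\cite{EK}. The plan of first closing up a tower and then absorbing what is
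left over is Kishimoto's \cite{K1,K2}. We do the closing up by Berg's
rotation \cite{Be} and the absorbing by Kishimoto's own device. Section 3
derives stability by the method of Herman and Ocneanu \cite{HO}, and
Section 4 is the intertwining argument of \cite{EK}.

\section{Rohlin property}
Let $A$ be an AF algebra, and let $\{0\}=A_0\neq A_1\subset A_2\subset\cdots$
be finite-dimensional subalgebras with dense union $\cA$. We write $1_n$ for
the unit of $A_n$ and $1$ for an adjoined unit. Spectral projections, range
projections and finite suprema of projections can all be formed inside
$\cA$. We quote two standard facts (see \cite{Br} and
\cite[Chapters III and IV]{D}).
\begin{itemize}
\item[(A)] If $\cA_1$ is another dense union of an increasing sequence of
finite-dimensional subalgebras, then $U\cA_1U^*=\cA$ for unitaries
$U\in A+1$ arbitrarily close to $1$. In particular any automorphism $\al$
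has an arbitrarily small perturbation $\Ad U\circ\al$ mapping $\cA$ onto
$\cA$.
\item[(B)] The ordered group $K_0(A)$ is the limit of the $K_0(A_n)$.
Hence equivalence and subequivalence of projections in $\cA$ are decided by
their classes, and each class between $0$ and $[q]$ is that of a
subprojection of $q$ in $\cA$. Also, two homomorphisms $A_n\to\cA$ which
agree on $K_0$ are conjugate by a unitary in $\cA+1$.
\end{itemize}

Fix a free ultrafilter $\omega$ on $\N$; ``almost all'' refers to $\omega$.
Let $F$ be the $C^*$-algebra of bounded sequences $(x_n)$ in $A$ with
$\lim_\omega\|[x_n,a]\|=0$ for all $a\in A$, modulo those with
$\lim_\omega\|x_na\|=0$ for all $a\in A$. It has the unit $(1_n)$, and its
norm is
\[
 \|x\|=\sup_m\lim_{n\to\omega}\|x_n1_m\|.
\]
An automorphism $\al$ of $A$ acts termwise on $F$, and $\Ad U\circ\al$ acts
in the same way as $\al$.

\emph{We always choose representatives so that $x_n\in\cA$ and each
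$a\in\cA$ commutes with $x_n$ for almost all $n$.} To get one, approximate
$x_n$ from $\cA$ and average over the unitary group of $A_m+\C1$, where
$m\leq n$ is the largest index for which this moves $x_n$ by at most $1/m$.
Contractions, self-adjoint elements and positive elements have such
representatives of the same kind. Mutually orthogonal projections
$e_1,\ldots,e_l$ are represented by mutually orthogonal projections: take
the spectral projections for the intervals $(j-\frac12,j+\frac12]$ of a
self-adjoint representative of $\sum_j je_j$.

\begin{df}\label{def}
A projection $e\in F$ is \emph{$N$-cyclic} if $\al^N(e)=e$ and
$e,\al(e),\ldots,\al^{N-1}(e)$ are mutually orthogonal. These $N$
projections then form a \emph{tower} of height $N$. We say that $\al$ has
the \emph{Rohlin property} if, for each $k$, there are finitely many towers
of heights at least $k$ whose projections add up to $1$.
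\end{df}

If $k$ divides $N$, then summing over the residue classes modulo $k$ turns a
tower of height $N$ into one of height $k$ with the same sum.

For the rest of this section $A$ is simple and stable, and $K_0(A)$ is
totally ordered. Thus the densely defined lower semi-continuous trace $\tau$,
unique up to a multiple, identifies $K_0(A)$ with an ordered subgroup of $\R$.
Let $\tau\circ\al=\lambda\tau$ with $\lambda\neq1$. Since $\al$, $\al^{-1}$
and their inner perturbations have the same towers, we may assume that
$\lambda<1$ and, by (A), that $\al(\cA)=\cA$.

Put $E=1_1$ and normalize $\tau$ by $\tau(E)=1$. The state
$\varphi=\tau(E\,\cdot\,)$ is tracial on the commutant of $E$, so
$\tw(x)=\lim_\omega\varphi(x_n)$ is a tracial state on $F$. We have
\begin{equation}\label{prod}
 \lim_{n\to\omega}\tau(x_na)=\tw(x)\tau(a),\qquad x\in F,\ a\in\cA.
\end{equation}
Indeed, for $x\geq0$ the left side is a positive trace on $\cA$. It is a
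multiple of $\tau$, because an order preserving homomorphism from a subgroup
of $\R$ into $\R$ is a multiple of the inclusion, and $a=E$ gives the
constant. Taking $a=\al^{-1}(E)$ in (\ref{prod}) shows that
$\tw\circ\al=\tw$.

By a \emph{polynomial} $R(x)$ in a finite tuple $x$ we mean a
$*$-polynomial in the entries of the $\al^j(x)$, $j\in\Z$.

\begin{lem}\label{seq}
{\rm(a)} Consider finitely many conditions of the form $\|R(x)\|\leq c$ or
$\mathrm{Re}\,\tw(R(x))\geq c$. If tuples of contractions in $F$ satisfy them
with arbitrarily small error, then some tuple satisfies them exactly.

{\rm(b)} Given $x\in F$, a countable set $X\subset F$ and finitely many
polynomials $R$, there is an $x'\in F$ commuting with $X$ such that
$\|R(x')\|\leq\|R(x)\|$ for these $R$ and $\tw(x'y)=\tw(x)\tw(y)$ for
$y\in X$.
\end{lem}
\begin{proof}
(a) Take a solution $x$ with error less than $1/m$. Almost all terms $x_n$
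commute with $A_m$ and satisfy the conditions within $1/m$, if we read
$\|R(x_n)1_m\|$ for $\|R(x)\|$ and $\varphi$ for $\tw$. Use one of them as
the $m$-th term of a new tuple.

(b) Fix $n$, and let $y$ run over the first $n$ elements of $X$. For almost
all $m$, the term $x_m$ commutes with $A_n$ and with these $y_n$, satisfies
$\|R(x_m)1_n\|<\|R(x)\|+1/n$, and by (\ref{prod}) satisfies
$|\varphi(x_my_n)-\tw(x)\varphi(y_n)|<1/n$. Let $x'_n$ be such a term.
\end{proof}

Let $(b_{ij})$ be matrix units for a simple summand of $A_m$, with unit $z$.
We shall use the isomorphism
\begin{equation}\label{hat}
 b_{11}\cA b_{11}\to z(\cA\cap A_m'),\qquad
 x\mapsto\hat{x}=\sum_i b_{i1}xb_{1i},
\end{equation}
whose inverse is multiplication by $b_{11}$.

\begin{lem}\label{comp}
Let $q\in F$ be a projection.

{\rm(a)} Any projection $p\in F$ with $\tw(p)<\tw(q)$ is equivalent to a
subprojection of $q$.

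{\rm(b)} If $0\leq c<\tw(q)$, there is a projection $e\leq q$ with
$\tw(e)>c$ which is equivalent to $\al^j(e)$ for all $j$.
\end{lem}
\begin{proof}
Represent $p$ and $q$ by projections. Suppose that for each projection
$a\in\cA$ we have $\tau(p_na)\leq\tau(q_na)$ for almost all $n$. Fix $m$, and
apply (B) and (\ref{hat}) in each summand of $A_m$ with $a=b_{11}$. For almost
all $n$ we obtain $v_n\in\cA\cap A_m'$ with $v_n^*v_n=p_n1_m$ and
$v_nv_n^*\leq q_n1_m$. Using for each $n$ the largest possible $m\leq n$, we
get $v\in F$ with $v^*v=p$ and $vv^*\leq q$. If the traces were equal, then
$vv^*=q$. In view of (\ref{prod}), this proves (a).

The ring $\Z[\lambda,\lambda^{-1}]$ is dense in $\R$, so it contains an $s$
with $c<s<\tw(q)$. Since $\lambda K_0(A)=K_0(A)$, we have
$sK_0(A)\subset K_0(A)$. So by (B) and (\ref{hat}) there are projections
$p_n\in\cA\cap A_n'$ with $\tau(p_na)=s\tau(a)$ for $a\in A_n$. For any
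$a\in\cA$ and large $n$ we then also have
\[
 \tau(\al^j(p_n)a)=\lambda^js\,\tau(\al^{-j}(a))=s\tau(a).
\]
By the first paragraph $p=(p_n)$ is equivalent to every $\al^j(p)$, and by
(a) it is equivalent to some $e\leq q$.
\end{proof}

Let us call a projection $f\in F$ \emph{$(N,\delta)$-wandering} if
$\|f\al^k(f)\|\leq\delta$ for $0<k<N$.

\begin{lem}\label{small}
For $N\geq2$ and $0<\delta\leq1$ there is an $(N,\delta)$-wandering
projection $f$ with $\tw(f)\geq\delta^2/(16N)$.
\end{lem}
\begin{proof}
Throughout the proof $0<k<N$. It suffices to find, for each $n\geq1$, a
projection $f\in\cA\cap A_n'$ with $\|f\al^k(f)\|\leq\delta$ and
$\varphi(f)\geq\delta^2/(16N)$. Choose $m\geq n$ so that $A_m$ contains all
$\al^{-k}(A_n)$. Then $\cA\cap A_m'$ and its images under the $\al^k$ lie in
$\cA\cap A_n'$, where $\varphi$ is tracial.

Let $x\in\cA$ be a projection and $y\in\cA$. The range projection $l$ of
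$xy\al^k(x)$ lies under $x$ and is equivalent to a subprojection of
$\al^k(x)$. Hence $x'=x-l$ satisfies
\[
 x'y\al^k(x')=0,\qquad \tau(x')\geq(1-\lambda)\tau(x),
\]
and the first relation passes to subprojections of $x'$. Now take a summand
of $A_m$ with matrix units $(b_{ij})_{i,j=1}^d$ and unit $z$, and a
projection $\hat{x}\in z(\cA\cap A_m')$. Shrink $x$ as above once for each
$k$ and each $y=b_{1i}\al^k(b_{j1})$. By (\ref{hat}) this gives a projection
$q\leq\hat{x}$ in $\cA\cap A_m'$ with
\[
 q\al^k(q)=0\ \text{ for all }k,\qquad
 \tau(q)\geq(1-\lambda)^{Nd^2}\tau(\hat{x}).
\]
Start with $\hat{x}=z$, remove $q$, and repeat with what is left; the trace
of what is left tends to $0$. Doing this in every summand, we find finitely
many mutually orthogonal projections $q_i\in\cA\cap A_m'$ with
$q_i\al^k(q_i)=0$ whose sum $Q$ has $\varphi(Q)\geq1/2$.

Keep each $q_i$ independently with probability $t=\delta^2/(4N)$. Let $g$ be
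the sum of those kept, and put $h=\sum_k\al^k(g)$. The mean of $\varphi(g)$
is at least $t/2$. Since the diagonal terms $q_i\al^k(q_i)$ vanish, the mean
of $\varphi(g\al^k(g))$ is $t^2\varphi(Q\al^k(Q))\leq t^2$. So for some
outcome
\[
 \varphi(g)-\delta^{-2}\varphi(ghg)\geq t/2-Nt^2\delta^{-2}=t/4.
\]
Let $f$ be $g$ minus the spectral projection of $ghg$ for
$(\delta^2,\infty)$. That spectral projection is at most $\delta^{-2}ghg$, so
$\varphi(f)\geq t/4$. Finally
$\|f\al^k(f)\|^2=\|f\al^k(f)f\|\leq\|fhf\|\leq\delta^2$.
\end{proof}

\begin{lem}\label{stack}
Let $\delta\geq0$, let $f$ be $(N,\delta)$-wandering with $\tw(f)>0$, and let
$g\in F$ be a projection with $\al^k(f)\leq g$ for $|k|<N$. Then there is an
$(N,\delta)$-wandering projection $e$ with $\tw(e)\geq\tw(f)/\tw(g)$.
If $\al^N$ fixes $f$ and $g$, we can arrange that it fixes $e$.
\end{lem}
\begin{proof}
Let $e$ be any $(N,\delta)$-wandering projection. By Lemma \ref{seq}(b) there
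is an $(N,\delta)$-wandering projection $e'$ which commutes with all
translates of $f$ and $g$ and has $\tw((1-g)e')=(1-\tw(g))\tw(e)$. Consider
the projection
\[
 e^+=f+(1-g)e'.
\]
For $0<k<N$ we have $f\al^k(1-g)=0=(1-g)\al^k(f)$, and so
\[
 e^+\al^k(e^+)=f\al^k(f)+(1-g)\,e'\al^k(e')\,\al^k(1-g).
\]
The two terms have orthogonal ranges and orthogonal supports, so the norm of
the sum is the larger of their norms. Thus $e^+$ is again
$(N,\delta)$-wandering, and
\[
 \tw(e^+)=\tw(f)+(1-\tw(g))\tw(e).
\]
If $\al^N$ fixes $f$, $g$ and $e$, then we can choose $e'$, and hence $e^+$,
fixed by $\al^N$. Iterating $e\mapsto e^+$ from $e=0$, we get traces which
converge to $\tw(f)/\tw(g)$. Now apply Lemma \ref{seq}(a).
\end{proof}

\begin{lem}\label{cyclic}
For each $N$ there is an $N$-cyclic projection of trace $1/N$.
\end{lem}
\begin{proof}
Let $m$ be a multiple of $N$. Take a $(2m,\delta)$-wandering $f=(f_n)$ from
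Lemma \ref{small}, and let $g_n$ be the supremum of the projections
$\al^k(f_n)$, $|k|<2m$. For almost all $n$ these projections commute with
$E$, so $g=(g_n)\in F$ has $\tw(g)\leq(4m-1)\tw(f)$. Lemma \ref{stack} then
gives a $(2m,\delta)$-wandering projection of trace at least $1/(4m-1)$.
This bound does not depend on $\delta$, so by Lemma \ref{seq}(a) we may take
$\delta=0$. Passing to a subprojection by Lemma \ref{comp}(b), we get a
$(2m,0)$-wandering $e$ which is equivalent to $\al^m(e)$ and has
$\tw(e)>1/(4m)$.

The projections $e$ and $\al^m(e)$ are the diagonal matrix units of a copy of
$M_2$ with unit $q=e+\al^m(e)$. Rotation in this $M_2$ gives rank one
projections $r_0=\al^m(e),r_1,\ldots,r_m=e$ with
$\|r_j-r_{j-1}\|\leq\pi/(2m)$. Put $p_j=\al^j(r_j)$, so that $p_0=p_m$. For
$1\leq j\leq m$, the projections $\al(p_{j-1})$ and $p_j$ are within
$\pi/(2m)$ of each other and lie under $\al^j(q)$, and these $\al^j(q)$ are
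mutually orthogonal. Hence
\[
 P_i=\sum\{p_j\,;\ 1\leq j\leq m,\ j\equiv i \bmod N\},\qquad i\in\Z/N\Z,
\]
are mutually orthogonal projections with
$\|\al(P_{i-1})-P_i\|\leq\pi/(2m)$ and $\tw(P_i)>1/(4N)$.

Letting $m\to\infty$ and using Lemma \ref{seq}(a), we obtain an $N$-cyclic
projection of positive trace. Apply Lemma \ref{stack} to it, with $\delta=0$
and with the sum of its tower as $g$.
\end{proof}

\begin{theo}\label{rohlin}
Let $A$ be a simple stable AF algebra with $K_0(A)$ totally ordered. Any
automorphism $\al$ of $A$ which scales the trace by a factor $\lambda\neq1$
has the Rohlin property. For each $k$, two towers of heights $k$ and $k+1$
suffice.
\end{theo}
\begin{proof}
Fix $n\equiv k \bmod k(k+1)$, so that $k$ divides $n$ and $k+1$ divides
$n+1$. For $L\in\N$ let $p$ be an $nL$-cyclic projection of trace $1/(nL)$,
and let $r$ be the complement of the sum of its tower. Then $\al(r)=r$ and
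$\tw(r)=0$, so Lemma \ref{comp}(a) gives $v$ with $v^*v=r$ and $vv^*\leq p$.
Put
\[
 P=\sum_{l=0}^{L-1}\al^{nl}(p),\qquad
 w=\frac{1}{\sqrt{L}}\sum_{l=0}^{L-1}\al^{nl}(v).
\]
Then $P$ is $n$-cyclic and
\[
 w^*w=r=1-\sum_{j=0}^{n-1}\al^j(P),\qquad Pw=w,\qquad
 \|\al^n(w)-w\|\leq2/\sqrt{L}.
\]
By Lemma \ref{seq}(a) there are $P,r,w$ with these properties and
$\al^n(w)=w$.

Let $x_j=\al^j(w)$ for $0\leq j<n$, and let $x_n=r$. Since
$x_i^*x_j=\delta_{ij}r$, sending the matrix units to $x_ix_j^*$ defines a
homomorphism $\rho:M_{n+1}\to F$. The complement of $\rho(1)$ is the sum of
the tower of the $n$-cyclic projection $P-ww^*$, hence also the sum of a
tower of height $k$.

We have $\al\circ\rho=\rho\circ\Ad S$, where $S$ permutes the first $n$ basis
vectors cyclically and fixes the last. The eigenvalues of $S$ are
$e^{2\pi ij/n}$, $0\leq j\leq n$. Moving them to $e^{2\pi ij/(n+1)}$ gives a
unitary $T$ with $\|S-T\|\leq2\pi/(n+1)$ which is conjugate to the cyclic
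permutation of all $n+1$ basis vectors. As $k+1$ divides $n+1$, $\Ad T$
cyclically permutes $k+1$ projections with sum $1$. Their images under $\rho$
add up to $\rho(1)$, and $\al$ permutes them cyclically with error at most
$4\pi/(n+1)$. Letting $n\to\infty$, we conclude by Lemma \ref{seq}(a).
\end{proof}

\begin{rem}
Definition \ref{def} is the central sequence form of
\cite[Definition 2.1]{EK}. To obtain the approximate towers required there
under a given projection, choose $(A_n)$ so that $A_1$ contains it, and
multiply representatives of our towers by it. Conversely, approximate towers
taken along an approximate unit, with errors tending to $0$, define towers
in $F$.
\end{rem}

\section{Stability}
In this section $A$ is any AF algebra.

\begin{theo}\label{stab}
Let $\al$ have the Rohlin property and satisfy $\al(\cA)=\cA$, and let
$\epsilon>0$. There is a $K\in\N$, depending only on $\epsilon$ and the
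action of $\al$ on $F$, with the following property. If $X\subset\cA+\C1$ is
finite and a unitary $u\in\cA+1$ commutes with $\al^j(X)$ for $|j|\leq K$,
then $\|u\al(v)-v\|<\epsilon$ for some unitary $v\in\cA+1$ commuting
with $X$.
\end{theo}
\begin{proof}
Choose towers with sum $1$ whose heights exceed $\pi/\epsilon$, and let $K$
be the largest height. Put $u_0=1$ and $u_{j+1}=u\al(u_j)$. For a tower of
height $h$, write $\al^{-h}(u_h)=e^{ia}$ by functional calculus, with
$a=a^*\in\cA$ and $\|a\|\leq\pi$. Attach to the $j$-th level of this tower
the unitary
\[
 v_j=u_j\,\al^j(e^{-ija/h})\in\cA+1.
\]
Then $v_0=v_h=1$ and $\|u\al(v_j)-v_{j+1}\|\leq\pi/h$ for $0\leq j<h$. Each
$v_j$ lies in the algebra generated by the $\al^l(u)$, $|l|\leq K$, and so
commutes with $X$.

Let $\nu$ run over the levels of all the towers, let $\nu+1$ be the
cyclically next level of the same tower, and let $v_\nu$ be the unitary
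attached to $\nu$. Represent the levels by mutually orthogonal projections
$e_{\nu,n}$, and set
\[
 V_n=1+\sum_\nu(v_\nu-1)e_{\nu,n}.
\]
For almost all $n$ the $e_{\nu,n}$ commute with $X$, with $u$, and with all
$v_\mu$ and $\al(v_\mu)$. Then $V_n$ is a unitary in $\cA+1$ commuting with
$X$. For $b\in\cA$, both $b(\al(e_{\nu,n})-e_{\nu+1,n})$ and
$b(1-\sum_\nu e_{\nu,n})$ tend to $0$ along $\omega$. Taking
$b=u\al(v_\nu)-u$ in the first and $b=u-1$ in the second, we see that
\[
 u\al(V_n)-V_n-\sum_\nu\bigl(u\al(v_\nu)-v_{\nu+1}\bigr)e_{\nu+1,n}
\]
tends to $0$ along $\omega$. For almost all $n$ the sum has norm at most
$\max_\nu\|u\al(v_\nu)-v_{\nu+1}\|<\epsilon$. So we can take $v=V_n$ for a
suitable $n$.
\end{proof}

\section{Outer conjugacy}
\begin{theo}\label{conj}
Suppose that two automorphisms $\al,\beta$ of an AF algebra $A$ have the
Rohlin property and agree on $K_0(A)$, and let $\epsilon>0$. Then
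$\al=\Ad U\circ\sigma\circ\beta\circ\sigma^{-1}$ for some automorphism
$\sigma$ with $\sigma_*=\id$ and some unitary $U\in A+1$ with
$\|U-1\|<\epsilon$.
\end{theo}
\begin{proof}
Small inner perturbations of $\al$ and $\beta$ can be absorbed in $U$, so by
(A) we may assume that both map $\cA$ onto $\cA$. Let $K_n$ be a constant as
in Theorem \ref{stab} for the tolerance $2^{-n-1}\epsilon$, valid for both
$\al$ and $\beta$. It is then valid for their perturbations by unitaries in
$\cA+1$.

We construct unitaries $V_n,W_n\in\cA+1$, starting from
$V_0=V_1=W_0=W_1=1$. They determine the automorphisms
\[
 \gamma_n=\begin{cases}
 \Ad(W_nV_n)\circ\al\circ\Ad V_n^*,& n\text{ even},\\
 \Ad(W_nV_n)\circ\beta\circ\Ad V_n^*,& n\text{ odd},
 \end{cases}
\]
which are such perturbations of $\al$ and $\beta$. Let $X_n$ consist of
$V_n$, $W_n$ and a basis of $A_n$, and let $Y_n$ be the union of the sets
$\gamma_m^j(X_m)$ with $m\leq n$ and $|j|\leq K_m+1$. We require:
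\begin{enumerate}
\item[(1)] $\gamma_{n+1}=\gamma_n$ on $Y_n$;
\item[(2)] $V_{n+2}=v_nV_n$, where $v_n$ commutes with $X_n$;
\item[(3)] $W_{n+2}=w_nW_n$, where $\|w_n-1\|<2^{-n-1}\epsilon$.
\end{enumerate}

Since $Y_0=\{1\}$, (1) holds for $n=0$. Suppose that $V_m,W_m$ have been
chosen for $m\leq n+1$ and that (1) holds for $n$. By (B) there is a unitary
$u\in\cA+1$ with $\Ad u\circ\gamma_n=\gamma_{n+1}$ on $Y_{n+1}$. By (1), $u$
commutes with $\gamma_n(Y_n)$, hence with $\gamma_n^j(X_n)$ for
$|j|\leq K_n$. Theorem \ref{stab} gives a unitary $v_n\in\cA+1$ commuting
with $X_n$ such that $w_n=u\gamma_n(v_n)v_n^*$ is within $2^{-n-1}\epsilon$
of $1$. Define $V_{n+2}$ and $W_{n+2}$ by (2) and (3). As $v_n$ commutes with
$W_n$,
\[
 \gamma_{n+2}=\Ad(w_nv_n)\circ\gamma_n\circ\Ad v_n^*=\Ad u\circ\gamma_n,
\]
so (1) holds for $n+1$.

Since $v_n$ commutes with $V_n$ and $A_n$, we have $\Ad V_{n+2}=\Ad V_n$ and
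$\Ad V_{n+2}^*=\Ad V_n^*$ on $A_n$. Hence, for $i=0,1$, the $\Ad V_{2n+i}$ and
their inverses converge pointwise to an automorphism $\sigma_i$ and its
inverse, and $(\sigma_i)_*=\id$. By (3) the $W_{2n+i}$ converge to unitaries
$U_i\in A+1$ with $\|U_0-1\|+\|U_1-1\|<\epsilon$. By (1) the sequence
$\gamma_n(a)$ is eventually constant for each $a\in\cA$, so the even and the
odd limits coincide:
\[
 \Ad U_0\circ\sigma_0\circ\al\circ\sigma_0^{-1}
 =\Ad U_1\circ\sigma_1\circ\beta\circ\sigma_1^{-1}.
\]
Take $\sigma=\sigma_0^{-1}\circ\sigma_1$ and $U=\sigma_0^{-1}(U_0^*U_1)$.
\end{proof}

\begin{cor}[Evans--Kishimoto]\label{main}
Let $A$ be a simple stable AF algebra with $K_0(A)$ totally ordered and with
trace $\tau$. Suppose that automorphisms $\al,\beta$ satisfy
$\tau\circ\al=\tau\circ\beta=\lambda\tau$ with $\lambda\neq1$, and let
$\epsilon>0$. Then $\al=\Ad U\circ\sigma\circ\beta\circ\sigma^{-1}$ for some
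automorphism $\sigma$ with $\sigma_*=\id$ and some unitary $U\in A+1$ with
$\|U-1\|<\epsilon$.
\end{cor}
\begin{proof}
Both $\al_*$ and $\beta_*$ are multiplication by $\lambda$ on
$K_0(A)\subset\R$, and both automorphisms have the Rohlin property by
Theorem \ref{rohlin}. So Theorem \ref{conj} applies.
\end{proof}

\begin{rem}
Simplicity is not an added hypothesis. It is a standing assumption in
\cite[Section 2]{EK}, where $K_0(A)$ is likewise identified with a subgroup
of $\R$. It cannot be dropped. If $K_0(A)=\Z[1/2]^2$ with the lexicographic
order, then automorphisms inducing $(x,y)\mapsto(2x,y)$ and
$(x,y)\mapsto(2x,2y)$ both scale the trace by $2$, but they are not conjugate
even on $K_0(A)$.
\end{rem}

\end{document}
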